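\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}

\begin{document}

\title[The Airy$_1$ limit for one-sided collisions]{A short proof of the Airy$_1$ limit for Brownian motions with one-sided collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Brownian particles started from the integers, each reflected from its right neighbour. Ferrari, Spohn and Weiss proved that the large time fluctuations of this system converge to the Airy$_1$ process. We give a short, self-contained proof. For finitely many particles, It\^o's formula shows that the joint distribution function is a single determinant, and three matrix identities turn it into a Fredholm determinant. For the infinite system the kernel is an integral of elementary functions, which can be estimated along two straight rays. The proof uses no transition density, no signed determinantal point process, and no global property of the Lambert function.
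\end{abstract}

\maketitle

\section{Introduction}

A system of Brownian motions with one-sided collisions evolves according to
\begin{equation}
\D x_n=-\D B_n-\D L_n,\qquad x_n\le x_{n-1}.
\end{equation}
Here the $B_n$ are independent standard Brownian motions, whose sign is a matter of convention, and $L_n$ is a nondecreasing process which grows only when $x_n=x_{n-1}$. Thus particle $n$ is pushed by particle $n-1$, but does not push back. The model belongs to the KPZ universality class, and its large time fluctuations depend on the initial condition. If all particles start from one point, their positions are distributed as largest eigenvalues of GUE matrices \cite{Bar,GTW}. For the periodic initial condition $x_n(0)=-n$, $n\in\Z$, Ferrari, Spohn and Weiss \cite{FSW} proved convergence to the Airy$_1$ process; see also the book \cite{WFS}.

Their proof follows the method developed for the TASEP in \cite{Sas,BFPS,BFP}. It starts from the Sch\"utz-type transition density \cite{Sch,SW,War} and writes it as a marginal of a signed measure on Gelfand--Tsetlin patterns. A theorem of Eynard--Mehta type and a biorthogonalization give the correlation kernel. For the infinite system this kernel contains the Lambert function, and the steep descent path runs through infinitely many of its branches. A second proof is contained in the theorem of Nica, Quastel and Remenik \cite{NQR} for general initial data. It builds on the solution of the TASEP and the KPZ fixed point \cite{MQR}, and on the directed landscape \cite{DOV}.

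In this paper we prove the theorem of \cite{FSW} directly. Beyond calculus, the only tools are It\^o's formula and three classical properties of Fredholm determinants, which are stated in Appendix~\ref{AppFred}. There are two main simplifications. First, we work with the distribution function instead of the density. It is a finite determinant, and one factorization, equation \eqref{eqFactor}, identifies it with the Fredholm determinant of the extended kernel. Second, the kernel involves two solutions of $ze^{-z}=we^{-w}$, and we integrate over their difference $u=z-w$. Both $z$ and $w$ are elementary functions of $u$. On the rays $\arg u=\pm\pi/4$, the descent estimate reduces to $\cosh\sigma-\cos\sigma\ge\sigma^2$, and a single contour gives both the limit of the kernel and its uniform bound.

Several ingredients have precedents. The kernel and the biorthogonal functions \eqref{eqPsi}, \eqref{eqPhi} were found in \cite{FSW}, and we verify what we need about them. Proposition~\ref{propDet} is an integrated form of the density in \cite{SW,War}. It is proved, in the manner of \cite{War}, by checking the heat equation and the boundary conditions. For the TASEP, the Fredholm determinant itself was checked against the Kolmogorov equation in \cite{NQRKol}. The work closest to Proposition~\ref{propFinite} is that of Liu and Tripathi \cite{LT}, which extends an identity of \cite{BLL}. They sum Sch\"utz's formula to a finite determinant, split off a triangular matrix, and arrive at the path integral formula for the TASEP by way of nested contour integrals. Factoring out the triangular part of an extended kernel is familiar from proofs of the Eynard--Mehta theorem, for example \cite{Joh}. The parametrization by $u$ is classical; see \cite{JJ} for differences of branches of the Lambert function. To our knowledge, the identities \eqref{eqThree} and the asymptotic analysis in the variable $u$ are new.

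\section{Model and main results}

Let $B_k$, $k\in\Z$, be independent standard Brownian motions starting at $0$. For $k\le n$ put
\begin{equation}
Y_{k,n}(t)=\sup_{0=s_k\le s_{k+1}\le\cdots\le s_{n+1}=t}\ \sum_{l=k}^n\bigl(B_l(s_{l+1})-B_l(s_l)\bigr).
\end{equation}
As in \cite{FSW}, the system with periodic initial condition is defined by
\begin{equation}\label{eqModel}
x_n(t)=-y_n(t),\qquad y_n(t)=\sup_{k\le n}\{Y_{k,n}(t)+k\}.
\end{equation}
It is shown there that the supremum is attained, but we will not need this. To save signs we mostly work with $y_n$.

Our first statement is the exact formula. Define
\begin{equation}
z=z(u)=\frac{u}{1-e^{-u}},\qquad w=w(u)=\frac{u}{e^u-1},\qquad \dot z=\frac{\D z}{\D u}.
\end{equation}
The functions $z$ and $w$ are holomorphic and free of zeros for $\Re u>0$ and near $u=0$. Since $z=we^u$, they satisfy
\begin{equation}\label{eqCurve}
z-w=u,\qquad z+w=u\coth(u/2),\qquad ze^{-z}=we^{-w}.
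\end{equation}
For $\kappa>0$ let
\begin{equation}
\gamma_\kappa=\{\max(\kappa,|\sigma|)+\I\sigma:\ \sigma\in\R\},
\end{equation}
oriented upwards. This contour consists of a vertical segment and two rays at angles $\pm\pi/4$. For $a\in\R^m$ let $E_a=\{(i,x):1\le i\le m,\ x>a_i\}$, with Lebesgue measure on each half-line. Fredholm determinants on $E_a$ are defined by their series \eqref{eqSeries}.

\begin{prop}\label{propFlat}
Let $t>0$. Let $n_1<\cdots<n_m$ be integers and $a_1\le\cdots\le a_m$ real numbers with $a_1>n_m$. Then
\begin{equation}
\Pb\Bigl(\bigcap_{i=1}^m\{y_{n_i}(t)\le a_i\}\Bigr)=\det(\Id+Q-R)_{E_a},
\end{equation}
where, for any $\kappa>0$,
\begin{align}
Q(i,x;j,x')&=\frac{(x'-x)^{n_j-n_i-1}}{(n_j-n_i-1)!}\,\Id(i<j)\,\Id(x<x'),\label{eqQ}\\
R(i,x;j,x')&=\frac1{2\pi\I}\int_{\gamma_\kappa}\D u\,\dot z\,\frac{z^{n_i}e^{tz^2/2-zx}}{w^{n_j}e^{tw^2/2-wx'}}.\label{eqR}
\end{align}
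\end{prop}

Up to a reflection of space and a change of variables, $R-Q$ is the kernel of \cite[Proposition~2.2]{FSW}. The formula is stated there for all $a$. Our conditions on $a$ hold automatically in the scaling limit.

\medskip
\noindent\emph{Equal time limit process.} The scaling is
\begin{equation}
n(r,t)=\lfloor-t+2^{5/3}t^{2/3}r\rfloor,\qquad X_t(r)=-\frac{x_{n(r,t)}(t)+2^{5/3}t^{2/3}r}{(2t)^{1/3}}.
\end{equation}

\begin{defin}[\cite{Sas,BFPS}]
The \emph{Airy$_1$ process} $\mathcal A_1$ has, for $r_1<\cdots<r_m$ and $s\in\R^m$, the joint distributions
\begin{equation}
\Pb\Bigl(\bigcap_{i=1}^m\{\mathcal A_1(r_i)\le s_i\}\Bigr)=\det(\Id-K_{\mathcal A_1})_{E_s},
\end{equation}
where, with $r=r_j-r_i$,
\begin{equation}\label{eqAiry}
K_{\mathcal A_1}(i,\xi;j,\xi')=\Ai(\xi+\xi'+r^2)\,e^{r(\xi+\xi')+2r^3/3}-\frac{e^{-(\xi'-\xi)^2/(4r)}}{\sqrt{4\pi r}}\,\Id(i<j).
\end{equation}
\end{defin}

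\begin{thm}[{\cite[Theorem~2.4]{FSW}}]\label{thmMain}
As $t\to\infty$, the finite-dimensional distributions of $X_t$ converge to those of $\mathcal A_1$.
\end{thm}

In \cite{FSW} the limits for a tagged particle and for bounded perturbations of the initial condition are deduced from this theorem by coupling, with no further use of the kernel. We do not repeat those deductions.

Sections~\ref{SectFinite} and~\ref{SectInfinite} contain the proof of Proposition~\ref{propFlat}, and Section~\ref{SectAsympt} that of Theorem~\ref{thmMain}.

\section{Determinantal structure of the finite system}\label{SectFinite}

Fix $t>0$ and a finite set of labels $\Lambda=\{-M,\dots,N\}$. Let $y_n^M$, $n\in\Lambda$, be given by \eqref{eqModel} with $k$ restricted to $k\ge-M$. For $k<n$ we have $Y_{k,n}(s)=\sup_{s'\le s}\{Y_{k,n-1}(s')+B_n(s)-B_n(s')\}$. This gives the Skorokhod representation
\begin{equation}\label{eqSko}
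y_n^M(s)=n+B_n(s)+L_n(s),\qquad L_n(s)=\max\Bigl\{0,\ \sup_{s'\le s}\bigl(y^M_{n-1}(s')-n-B_n(s')\bigr)\Bigr\}
\end{equation}
for $n>-M$, while $L_{-M}=0$. Hence $y^M_{-M}\le\cdots\le y^M_N$, and $L_n$ grows only when $y_n^M=y_{n-1}^M$. Moreover, $\sup_{s\le t}|y_n^M(s)|$ has moments of all orders. We write $p_s$ for the centred Gaussian density of variance $s$.

\begin{prop}\label{propDet}
For $b_{-M}\le\cdots\le b_N$ put
\begin{equation}
P_k(x)=\frac{(x-b_k)^{N-k}}{(N-k)!},\qquad g_k(x)=P_k(x)\,\Id(x\le b_k).
\end{equation}
Then
\begin{equation}\label{eqDet}
\Pb\Bigl(\bigcap_{k\in\Lambda}\{y_k^M(t)\le b_k\}\Bigr)=\det\bigl[(p_t*g_k)^{(N-j)}(j)\bigr]_{k,j\in\Lambda}.
\end{equation}
\end{prop}

\begin{proof}
Let $\delta>0$. Choose disjoint closed intervals $I_{-M},\dots,I_N\subset(0,\delta)$, ordered from left to right, and smooth probability densities $\varrho_k$ supported in $I_k$. Set $G_k=\varrho_k*g_k$ and
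\begin{equation}
U(s,y)=\det\bigl[(p_s*G_k)^{(N-j)}(y_j)\bigr]_{k,j\in\Lambda}.
\end{equation}
This function is smooth on $[0,t]\times\R^\Lambda$, its derivatives grow at most polynomially, and $\partial_sU=\frac12\Delta U$. If $y_j=y_{j-1}$, then $\partial_{y_j}U=0$, because the derivative of column $j$ equals column $j-1$. By \eqref{eqSko} and It\^o's formula, $U(t-s,y^M(s))$ is therefore a martingale, so that
\begin{equation}\label{eqMart}
U(t,y^M(0))=\Eb\,U(0,y^M(t)).
\end{equation}

We claim that for $y_{-M}\le\cdots\le y_N$ only the diagonal contributes to $U(0,y)$. The intervals $J_k=b_k+I_k$ are again disjoint and ordered. The function $G_k$ vanishes to the right of $J_k$, and is a polynomial of degree $N-k$ to the left of $J_k$. So the entry $(k,j)$ vanishes if $y_j>\max J_k$, and for $j<k$ it also vanishes if $y_j<\min J_k$. Given a permutation $\pi\ne\mathrm{id}$, let $k$ be the largest index that it moves. Then $j=\pi(k)$ and $l=\pi^{-1}(k)$ are smaller than $k$. If the entries $(l,k)$ and $(k,j)$ were both nonzero, we would have
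\[
y_k\le\max J_l<\min J_k\le y_j,
\]
contrary to the ordering. This proves the claim, and hence
\begin{equation}
U(0,y)=\prod_{k\in\Lambda}\bigl(\varrho_k*\Id_{(-\infty,b_k]}\bigr)(y_k).
\end{equation}
The $k$th factor lies in $[0,1]$, equals $1$ for $y_k\le b_k$, and equals $0$ for $y_k\ge b_k+\delta$. Since $p_t*G_k=\varrho_k*(p_t*g_k)$ and $p_t*g_k$ is smooth, letting $\delta\to0$ in \eqref{eqMart} gives \eqref{eqDet}.
\end{proof}

To pass to a Fredholm determinant we use, for $n,k\in\Z$, the functions
\begin{align}
\Psi_k^n(x)&=\frac1{2\pi\I}\int_{1+\I\R}\D\zeta\,\zeta^{n-k}e^{t\zeta^2/2+\zeta(k-x)},\label{eqPsi}\\
\Phi_k^n(x)&=\frac1{2\pi\I}\oint\D\Omega\,\Omega^{k-1}\,\omega^{-n}e^{\omega x-t\omega^2/2},\qquad \Omega=\omega e^{-\omega}.\label{eqPhi}
\end{align}
Here $\omega\mapsto\Omega$ is conformal near $0$, and $\omega$ runs through a small positive loop around $0$. Directly from the definitions,
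\begin{equation}\label{eqDeriv}
\partial_x\Psi_k^{n}=-\Psi_k^{n+1},\qquad\partial_x\Phi_k^n=\Phi_k^{n-1},\qquad\Psi_j^N(x)=p_t^{(N-j)}(j-x)\quad\text{for }j\le N.
\end{equation}
Moving the line in \eqref{eqPsi} to the right shows that $\Psi_k^n(x)$ decays faster than any exponential as $x\to+\infty$. The function $\Phi_k^n$ is a polynomial of degree at most $n-k$, and vanishes for $k>n$. Finally, $\int_\R e^{\omega x}\Psi_j^N(x)\,\D x=\omega^{N-j}e^{t\omega^2/2+\omega j}$ for $j\le N$. Therefore
\begin{equation}\label{eqBiorth}
\int_\R\Phi_k^N(x)\Psi_j^N(x)\,\D x=\frac1{2\pi\I}\oint\D\Omega\,\Omega^{k-j-1}=\delta_{k,j},\qquad k,j\in\Lambda.
\end{equation}

\begin{prop}\label{propFinite}
Let $-M\le n_1<\cdots<n_m=N$ and $a_1\le\cdots\le a_m$. Then, with $Q$ as in \eqref{eqQ},
\begin{equation}
\Pb\Bigl(\bigcap_{i=1}^m\{y^M_{n_i}(t)\le a_i\}\Bigr)=\det(\Id+Q-R_M)_{E_a},\qquad R_M(i,x;j,x')=\sum_{k=-M}^{n_j}\Psi_k^{n_i}(x)\Phi_k^{n_j}(x').
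\end{equation}
\end{prop}

\begin{proof}
For $k\in\Lambda$ let $\iota(k)=\min\{i:n_i\ge k\}$ and $b_k=a_{\iota(k)}$. Since the particles are ordered, our event is the one in \eqref{eqDet}. By \eqref{eqDeriv} its probability is $\det(T-S)$, where
\begin{equation}
T_{kj}=\int_\R P_k\Psi_j^N\,\D x=(p_t*P_k)^{(N-j)}(j),\qquad S_{kj}=\int_{b_k}^\infty P_k\Psi_j^N\,\D x.
\end{equation}
The polynomials $p_t*P_k$ and $P_k$ have the same leading term. Hence $T$ is triangular with unit diagonal, and $\det T=1$.

Introduce four matrices with one index in $\Lambda$ and one in $E_a$:
\begin{equation}
\begin{aligned}
\Psi(i,x;k)&=\Psi_k^{n_i}(x),&\qquad P(k;i,x)&=P_k^{(N-n_i)}(x),\\
\Phi(k;i,x)&=\Phi_k^{n_i}(x),& F(k;i,x)&=P(k;i,x)\,\Id(i=\iota(k)).
\end{aligned}
\end{equation}
Products are formed by summing over $\Lambda$ or integrating over $E_a$, so that $R_M=\Psi\Phi$. We claim that
\begin{equation}\label{eqThree}
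P=T\Phi,\qquad P=F(\Id+Q),\qquad S=F\Psi.
\end{equation}

By \eqref{eqBiorth}, the $\Phi_j^N$, $j\in\Lambda$, form a basis of the polynomials of degree at most $N+M$, and $P_k=\sum_jT_{kj}\Phi_j^N$. Differentiating $N-n_i$ times gives the first identity.

For the second, fix $k$, put $n=n_{\iota(k)}$, and compare the entries $(k;j,x')$. If $j<\iota(k)$, then $n_j<k$ and both sides vanish. If $j=\iota(k)$, then $FQ$ vanishes and $F=P$. If $j>\iota(k)$, then $x'>a_j\ge b_k$, and the identity is the beta integral
\[
\frac{(x'-b_k)^{n_j-k}}{(n_j-k)!}=\int_{b_k}^{x'}\frac{(x-b_k)^{n-k}}{(n-k)!}\,\frac{(x'-x)^{n_j-n-1}}{(n_j-n-1)!}\,\D x.
\]

The third identity says that $\int_{b_k}^\infty P_k\Psi_j^N=\int_{b_k}^\infty P_k^{(N-n)}\Psi_j^n$. It follows from \eqref{eqDeriv} by $N-n$ integrations by parts. There are no boundary terms, since $P_k$ vanishes at $b_k$ to order $N-k\ge N-n$.

The first two identities in \eqref{eqThree} give
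\begin{equation}\label{eqFactor}
\Id+Q-\Psi\Phi=(\Id-\Psi T^{-1}F)(\Id+Q).
\end{equation}
Multiplying all kernels by $e^{x-x'}$ is compatible with products and does not change determinants. After this conjugation, Lemma~\ref{lemFred} applies to $Q$ and to $\Psi T^{-1}F$, by the decay of $\Psi$ and the polynomial growth of $F$ and $Q$. Since $Q$ vanishes unless $i<j$, all terms of positive order in its Fredholm series vanish, so $\det(\Id+Q)=1$. Parts (b) and (c) of the lemma now give
\[
\det(\Id+Q-\Psi\Phi)_{E_a}=\det(\Id-T^{-1}F\Psi)_\Lambda=\det(T-S).\qedhere
\]
\end{proof}

\section{Limit to infinitely many particles}\label{SectInfinite}

\begin{proof}[Proof of Proposition~\ref{propFlat}]
As $M\to\infty$, $y_n^M(t)$ increases to $y_n(t)$. So the events in Proposition~\ref{propFinite} decrease to the event in Proposition~\ref{propFlat}. By Lemma~\ref{lemFred}(a), it suffices to show that on $E_a\times E_a$
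\begin{equation}\label{eqGoal}
R_M\to R\quad\text{pointwise},\qquad e^{x-x'}|R_M(i,x;j,x')|\le Ce^{-(x+x')/2}.
\end{equation}
In this proof, constants do not depend on $M$, $x$ or $x'$. The contours $\gamma_\kappa$ for two values of $\kappa$ agree outside a compact subset of $\{\Re u>0\}$. So \eqref{eqR} does not depend on $\kappa$, and we may take $\kappa$ large.

Choose $\rho>0$ so small that the local inverse $\omega(\Omega)$ is holomorphic on a neighbourhood of $\{|\Omega|\le2\rho\}$ and satisfies $|\omega|\le1/2$ there. By \eqref{eqPhi}, the $\Phi_k^n(x)$ are Laurent coefficients. Together with Cauchy's estimate, this gives
\begin{equation}\label{eqLaurent}
\sum_{k\le n}\Phi_k^n(x)\,\Omega^{-k}=\omega^{-n}e^{\omega x-t\omega^2/2}\quad(0<|\Omega|\le\rho),\qquad|\Phi_k^n(x)|\le Ce^{|x|/2}(2\rho)^k.
\end{equation}

On $\gamma_\kappa$ we have $|u|\le\sqrt2\,\Re u$, so $w=z-u$ and its derivative are exponentially small in $|u|$. In particular, $|\dot z|$ and $\Re(z^2)$ are bounded above. Put $W=ze^{-z}=we^{-w}$. For $\kappa$ large we have, along all of $\gamma_\kappa$,
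\[
\Re z\ge3/2,\qquad|W|\le\rho,\qquad w=\omega(W).
\]

For $x>k$ we may bend the line in \eqref{eqPsi} into the curve $z(\gamma_\kappa)$. Indeed, join the two curves by horizontal segments $\zeta=\alpha+\I\beta$ with $|\beta|$ large. The real part of the exponent, $t(\alpha^2-\beta^2)/2-(x-k)\alpha$, is convex in $\alpha$. For some $c>0$ it is at most $-c|\beta|$ at both ends of the segment, and hence on all of it. Thus
\begin{equation}\label{eqPsiBent}
\Psi_k^n(x)=\frac1{2\pi\I}\int_{\gamma_\kappa}\D u\,\dot z\,z^ne^{tz^2/2-zx}\,W^{-k}.
\end{equation}
This applies to every term of $R_M$, since $x>a_1>n_m\ge k$.

By \eqref{eqLaurent}, $\sum_{k\le n_j}|\Phi_k^{n_j}(x')W^{-k}|\le Ce^{|x'|/2}|W|^{-n_j}$. Hence, if we take absolute values inside the integral \eqref{eqPsiBent},
\begin{equation}
\sum_{k\le n_j}\bigl|\Psi_k^{n_i}(x)\Phi_k^{n_j}(x')\bigr|\le Ce^{|x'|/2}\int_{\gamma_\kappa}|\D u|\,|z|^{n_i-n_j}e^{-(x-n_j)\Re z}\le C'e^{|x'|/2-3x/2}.
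\end{equation}
The last step uses $(x-n_j)\Re z\ge\frac32(x-a_1)+(a_1-n_j)\Re z$ and $a_1>n_j$. This proves the bound in \eqref{eqGoal}, and it allows us to sum over all $k\le n_j$ under the integral. By \eqref{eqLaurent} with $\Omega=W$ and $\omega=w$, the result is \eqref{eqR}.
\end{proof}

\section{Asymptotic analysis}\label{SectAsympt}

\subsection{Proof of Theorem~\ref{thmMain}}

Fix $r_1<\cdots<r_m$ and $s\in\R^m$. From now on, constants may depend on these data, but not on $t$. Put
\begin{equation}
\e=(2t)^{-1/3},\qquad n_i=n(r_i,t),\qquad a_i=2r_i\e^{-2}+s_i/\e.
\end{equation}
Then $X_t(r_i)\le s_i$ is equivalent to $y_{n_i}(t)\le a_i$. For large $t$ the $n_i$ and the $a_i$ are strictly increasing, and $a_1>n_m$ because $n_m=-t+\Or(t^{2/3})$ and $a_1=\Or(t^{2/3})$. So Proposition~\ref{propFlat} applies. We map $E_s$ onto $E_a$ by
\begin{equation}
x=2r_i\e^{-2}+\xi/\e,\qquad x'=2r_j\e^{-2}+\xi'/\e,
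\end{equation}
and define the rescaled and conjugated kernels
\begin{equation}
\hat R_t(i,\xi;j,\xi')=\e^{-1}e^{x-x'}R(i,x;j,x'),\qquad\hat Q_t(i,\xi;j,\xi')=\e^{-1}e^{x-x'}Q(i,x;j,x').
\end{equation}
As in \eqref{eqAiry}, we write $r=r_j-r_i$.

\begin{prop}\label{propR}
On $E_s\times E_s$, for all large $t$, we have $|\hat R_t(i,\xi;j,\xi')|\le Ce^{-(\xi+\xi')/2}$. Moreover,
\begin{equation}
\lim_{t\to\infty}\hat R_t(i,\xi;j,\xi')=\Ai(\xi+\xi'+r^2)\,e^{r(\xi+\xi')+2r^3/3}.
\end{equation}
\end{prop}

\begin{prop}\label{propQ}
For $i<j$ and all large $t$, we have $|\hat Q_t(i,\xi;j,\xi')|\le Ce^{-|\xi-\xi'|}$. Moreover,
\begin{equation}
\lim_{t\to\infty}\hat Q_t(i,\xi;j,\xi')=(4\pi r)^{-1/2}e^{-(\xi'-\xi)^2/(4r)}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By Proposition~\ref{propFlat},
\[
\Pb\Bigl(\bigcap_{i=1}^m\{X_t(r_i)\le s_i\}\Bigr)=\det(\Id+\hat Q_t-\hat R_t)_{E_s}.
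\]
By Propositions~\ref{propR} and~\ref{propQ}, the kernel $\hat R_t-\hat Q_t$ converges pointwise to $K_{\mathcal A_1}$, and satisfies \eqref{eqTame} with a constant independent of $t$. Lemma~\ref{lemFred}(a) completes the proof.
\end{proof}

\subsection{Kernel limits and bounds}

To account for the integer parts, write $2r_i\e^{-2}=n_i+t+\vartheta_i$ with $\vartheta_i\in[0,1)$. Put $\eta=\xi+\e\vartheta_i$, $\eta'=\xi'+\e\vartheta_j$ and $\nu=n_j-n_i$. Then
\begin{equation}\label{eqScaling}
x=n_i+t+\eta/\e,\qquad x'=n_j+t+\eta'/\e,\qquad\nu\e^2\to2r.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propR}]
Define
\begin{equation}\label{eqfh}
f(u)=\frac{z^2-w^2}2-(z-w)=\frac{u^2}2\coth\frac u2-u,\qquad h(u)=\log w+1-w,
\end{equation}
with the branch for which $h(0)=0$. By \eqref{eqCurve}, $e^h=we^{1-w}=ze^{1-z}$. Insert \eqref{eqScaling} into \eqref{eqR}, take $\kappa=2\e$, and substitute $u=2\e v$. This gives
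\begin{equation}\label{eqRhat}
\hat R_t(i,\xi;j,\xi')=\frac1{2\pi\I}\int_{\gamma_1}\D v\;2\dot z\,\exp\Bigl(tf(u)-\nu h(u)-\eta\,\frac{z-1}\e-\eta'\,\frac{1-w}\e\Bigr).
\end{equation}
Near $u=0$ we have
\begin{equation}\label{eqTaylor}
z=1+\frac u2+\Or(u^2),\quad w=1-\frac u2+\Or(u^2),\quad f=\frac{u^3}{12}+\Or(u^5),\quad h=-\frac{u^2}8+\Or(u^3).
\end{equation}
As $t=1/(2\e^3)$, the integrand in \eqref{eqRhat} converges to $e^{v^3/3+rv^2-(\xi+\xi')v}$, locally uniformly in $v$.

Next we dominate the integrand. For small $\e$,
\begin{equation}\label{eqSign}
\Re(z-1)\ge\e/2\quad\text{and}\quad\Re(1-w)\ge\e/2\qquad\text{on }\gamma_{2\e}.
\end{equation}
On the vertical segment this follows from \eqref{eqTaylor}, and on the rays from Lemma~\ref{lemRays}(1). So the modulus of the integrand is at most $e^{-(\xi-s_i+\xi'-s_j)/2}$ times its modulus at $(\xi,\xi')=(s_i,s_j)$, and it remains to consider that case.

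On the vertical segment the integrand is then bounded, by the locally uniform convergence. On the rays write $v=(1\pm\I)\tau$ with $\tau\ge1$, and set $\mu=\min(2\tau,1/\e)$. We apply Lemma~\ref{lemRays}(2) and~(3) with $\sigma=2\e\tau$ and $\sigma_*=\e\mu$. They show that $\dot z$ is bounded, and that the exponent has real part at most
\begin{equation}
\tau\,\bigl(-\mu^2/7+C\mu+C\bigr).
\end{equation}
The bracket is bounded above, and it is at most $-1$ once $\mu$ exceeds some constant $\mu_0$. For $\e<1/\mu_0$ this covers all $\tau>\mu_0/2$.

Altogether, the integrand in \eqref{eqRhat} is bounded by $Ce^{-(\xi+\xi')/2}e^{-\Re v}$, which gives the stated bound. By dominated convergence,
\[
\lim_{t\to\infty}\hat R_t(i,\xi;j,\xi')=\frac1{2\pi\I}\int_{\gamma_1}\D v\,e^{v^3/3+rv^2-(\xi+\xi')v}.
\]
Replacing $v$ by $v-r$ turns the right-hand side into $e^{r(\xi+\xi')+2r^3/3}$ times the standard contour integral for $\Ai(\xi+\xi'+r^2)$.
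\end{proof}

\begin{proof}[Proof of Proposition~\ref{propQ}]
This is the local limit theorem for the gamma distribution. We follow the Fourier argument of \cite{FSW}, and shift the line so that it also gives the bound. Let $t$ be so large that $\nu\ge2$ and $\e\le1/2$. For $c>0$,
\[
Q(i,x;j,x')=\frac1{2\pi\I}\int_{c+\I\R}\D\zeta\,\zeta^{-\nu}e^{\zeta(x'-x)}.
\]
Take $c=1\pm\e$ and $\zeta=1+\e v$. By \eqref{eqScaling}, for either sign,
\begin{equation}
\hat Q_t(i,\xi;j,\xi')=\frac1{2\pi\I}\int_{\pm1+\I\R}\D v\,e^{(\eta'-\eta)v}\Bigl(\frac{e^{\e v}}{1+\e v}\Bigr)^{\nu}.
\end{equation}
The last factor converges to $e^{rv^2}$. For $v=\pm1+\I\beta$, Bernoulli's inequality bounds its modulus by
\[
\Bigl(\frac{e^{\pm\e}}{1\pm\e}\Bigr)^\nu\Bigl(1+\frac{\e^2\beta^2}4\Bigr)^{-\nu/2}\le\frac{C}{1+\nu\e^2\beta^2/8}\le\frac{C'}{1+\beta^2},
\]
since $\nu\e^2\to2r>0$. Choosing the sign opposite to that of $\eta'-\eta$ gives the bound. By dominated convergence the limit is $\frac1{2\pi\I}\int_{1+\I\R}\D v\,e^{rv^2+(\xi'-\xi)v}=p_{2r}(\xi'-\xi)$.
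\end{proof}

\appendix

\section{Bounds along the rays}

\begin{lem}\label{lemRays}
Let $u=(1\pm\I)\sigma$ with $\sigma>0$, and put $\sigma_*=\min(\sigma,1)$. With $f$ and $h$ as in \eqref{eqfh} and an absolute constant $C$:
\begin{enumerate}
\item $|w|\le e^{-\sigma/2}$ and $\Re z\ge1+\sigma/2$.
\item $\Re f\le-\sigma\sigma_*^2/7$.
\item $|\Re h|\le C\sigma\sigma_*$, \ $|z-1|+|w-1|\le C\sigma$, \ and \ $|\dot z|\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
By complex conjugation we may take $u=(1+\I)\sigma$. Put
\[
D=\cosh\sigma-\cos\sigma=2\sum_{l\ge0}\frac{\sigma^{4l+2}}{(4l+2)!}.
\]
Comparing Taylor coefficients gives $D\ge\sigma^2$ and $\sigma(\sinh\sigma+\sin\sigma)\ge2D$. We also have $|e^u-1|^2=2e^\sigma D$ and $\coth(u/2)=(\sinh\sigma-\I\sin\sigma)/D$. Together with \eqref{eqCurve} and \eqref{eqfh}, these yield
\begin{equation}
|w|^2=e^{-\sigma}\frac{\sigma^2}D,\qquad\Re z=\frac\sigma2+\frac{\sigma(\sinh\sigma+\sin\sigma)}{2D},\qquad\Re f=\frac{\sigma^2}D\sin\sigma-\sigma.
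\end{equation}
Claim (1) follows, and so does $\Re f\le\max(\sin\sigma,0)-\sigma$. For $\sigma\le1$ the right-hand side is at most $-\sigma^3/6+\sigma^5/120\le-\sigma^3/7$. For $\sigma\ge1$ it is at most $(\sin1-1)\sigma\le-\sigma/7$. This is claim (2).

Claim (3) holds for small $\sigma$ by \eqref{eqTaylor}. It holds for large $\sigma$ because $w\to0$, $\dot z\to1$, $z=u+w$ and $\log|w|=\Or(\sigma)$. In between it holds by continuity.
\end{proof}

\section{Fredholm determinants}\label{AppFred}

For a Borel kernel $K$ on $E_a$ we set
\begin{equation}\label{eqSeries}
\det(\Id-K)_{E_a}=1+\sum_{p\ge1}\frac{(-1)^p}{p!}\int_{E_a^p}\det\bigl[K(e_k,e_l)\bigr]_{k,l=1}^p\,\D e_1\cdots\D e_p.
\end{equation}
We consider kernels for which
\begin{equation}\label{eqTame}
|K(i,x;j,x')|\le C\bigl(e^{-(x+x')/2}+\Id(i<j)\,e^{-|x-x'|/2}\bigr).
\end{equation}

\begin{lem}\label{lemFred}
Under \eqref{eqTame} the series \eqref{eqSeries} converges absolutely, and the following hold.
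\begin{enumerate}
\item[(a)] If kernels satisfying \eqref{eqTame} with a common constant converge pointwise, then their determinants converge to the determinant of the limit.
\item[(b)] If $K$ and $K'$ satisfy \eqref{eqTame}, then $\det\bigl((\Id-K)(\Id-K')\bigr)=\det(\Id-K)\det(\Id-K')$.
\item[(c)] If $\Lambda$ is finite, and $V(i,x;k)$ and $V'(k;i,x)$, $k\in\Lambda$, are $\Or(e^{-x/2})$, then $\det(\Id-VV')_{E_a}=\det(\Id-V'V)_\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We use a conjugation of the kind employed in \cite{BFP}, and multiply $K(i,x;j,x')$ by $e^{(ix-jx')/(2m)}$. This is compatible with products and changes no term of \eqref{eqSeries}. Since $x$ and $x'$ are bounded below, the new kernel is at most $C'e^{-x'/(2m)}$ in modulus, where $C'$ depends only on $C$, $m$ and $a$. We are thus dealing with bounded Borel kernels with respect to the finite measure $e^{-x/(2m)}\D x$ on $E_a$.

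By Hadamard's inequality, the $p$th term of the series is then at most $(C'')^pp^{p/2}/p!$ in modulus. This gives absolute convergence and, by dominated convergence, part (a). Part (b) is Fredholm's product theorem, which holds for any two bounded Borel kernels on a locally compact Polish space with a finite measure \cite[Section~3.4]{AGZ}. Part (c) is the Cauchy--Binet formula, applied to each term of \eqref{eqSeries}.
\end{proof}

\end{document}
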